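\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{res}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\E}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\x}{\bm{x}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Optimal implausibility thresholds for\\ kernel history matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
History matching discards an input to a computer model when its implausibility exceeds a threshold. In kernel history matching, the implausibility of the best input is the squared norm of a bounded discrepancy plus a Gaussian emulator error. Given a bound $a$ on the squared discrepancy and the total emulator variance $s$, we find the smallest threshold that retains the best input with probability at least $1-\alpha$. For every $\alpha\le0.2151\ldots$, and in any dimension, it is $s$ times the upper $\alpha$ quantile of a chi-squared distribution with one degree of freedom and noncentrality $a/s$. This range of levels cannot be enlarged. The result extends the inequality of Sz\'ekely and Bakirov for Gaussian quadratic forms to the noncentral case. At all other levels we reduce the optimal threshold to a maximisation over an explicit family of distributions. We also show that the threshold previously proposed for $\alpha=0.1$ can lose the best input with probability approaching $1/2$.
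\end{abstract}

\noindent{\it Keywords:} Kernel History Matching, Uncertainty Quantification, Gaussian Quadratic Forms.

\section{Introduction}

Before a computer model can be used for prediction, its free parameters must be calibrated to observations. When runs are expensive, calibration relies on a Gaussian process emulator, either within a Bayesian analysis \citep{KO} or through history matching \citep{Craig,Vernon}. History matching removes, in successive waves, the inputs whose \emph{implausibility} exceeds a threshold. An input that has been removed is not reconsidered, so the threshold must control the chance of losing a good one. Subject to this, it should be as small as possible.

For scalar output, thresholds are usually justified by the three sigma rule \citep{Puk}. For spatio-temporal output, \citet{Xu} introduced kernel history matching (KHM), which compares model and data in a feature space. Their Result 1 proposes a threshold built from a bound on the discrepancy and the total emulator variance, with an exceedance probability of $0.1$ derived from Cantelli's inequality.

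The underlying question is how large the quantiles of $\|\eta+\xi\|^2$ can be when $\eta$ is bounded and $\xi$ is Gaussian with given total variance. For $\eta=0$ it was answered by \citet{SB}, following \citet{Bak}: at levels below $0.215$, the worst case puts all of the variance in one direction. Subsequent work covers sums of gamma variables and majorisation of their weights \citep{RS,Hall}, again without a shift. For $\eta\neq0$ the scalar case is classical \citep{Don}. In higher dimensions, one can combine the central result with the triangle inequality, or use exponential bounds of the kind given by \citet{LM} and \citet{HKZ}. These do not give the optimal threshold at a fixed level, and we know of no earlier result that does.

In this paper we find that threshold. From \citet{SB} we take their central inequality and the idea of differentiating the Laplace transform and then appealing to unimodality. The noncentral problem needs more. Its densities need not be unimodal \citep{Yu}, and the tail probability can have local maxima that are not global. We deal with the first difficulty through Pr\'ekopa's theorem and with the second through a maximum principle. In Section \ref{sec:khm} we describe KHM and the existing threshold. Section \ref{sec:main} presents the optimal thresholds and Section \ref{sec:comp} compares them with the alternatives. Section \ref{sec:disc} contains discussion, and the proofs are in the Appendix.

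\section{History matching in feature space}\label{sec:khm}

\subsection{Emulation and implausibility}

Let $f(\x)$ be the model output, $z$ the observations and $\phi$ the feature map of a kernel. KHM emulates the coefficients $\bm C_q(\x)=(C_1(\x),\dots,C_q(\x))^T$ of $\phi(f(\x))$ on an orthonormal basis $\Psi_q$ of kernel principal components. Write $\phi_q(f(\x))$ for the reconstruction from these coefficients. The implausibility of \citet{Xu} is
\[
\mathcal I_1(\x)=\|\phi(z)-\E{\phi_q(f(\x))}\|^2 .
\]
At the best input $\x^*$ it equals $\|\eta+\xi\|^2$, where
\[
\eta=\phi(z)-\phi_q(f(\x^*)),\qquad \xi=\Psi_q\big(\bm C_q(\x^*)-\E{\bm C_q(\x^*)}\big)
\]
are the discrepancy and the emulator error. The total emulator variance is $s(\x)=\sum_{j=1}^q\Var{C_j(\x)}$. Conditionally on $\x^*$ and the training runs, and with $s=s(\x^*)>0$, we assume that
\begin{equation}\label{A}
\|\eta\|^2\le a,\qquad \xi\text{ is centred Gaussian with }\mathrm E\|\xi\|^2\le s,\qquad \eta\text{ and }\xi\text{ are independent}.
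\end{equation}
Independence is the counterpart of the usual history matching assumption that discrepancy is unrelated to emulator error. It holds whenever $\eta$ is treated as fixed but unknown.

Let $T_\alpha(a,s)$ be the smallest $T$ such that $\Pr(\|\eta+\xi\|^2>T)\le\alpha$ for every pair satisfying (\ref{A}) in any separable Hilbert space. Throughout, $Z$ is standard normal with upper tail $\bar\Phi$, and the random variables in a sum are independent.

\subsection{The existing threshold}

For $\alpha=0.1$, Result 1 of \citet{Xu} uses the threshold $a+(1+3\sqrt2)s$. Its proof replaces $\|\eta+\xi\|^2$ by $a+\|\xi\|^2$, which discards the cross term $2\eta^T\xi$. That term dominates when the emulator is accurate.

\begin{res}\label{res}
Let $\eta=\sqrt a$ and $\xi=\sqrt s\,Z$ be scalars. Then $\Pr(\|\eta+\xi\|^2>a+(1+3\sqrt2)s)$ exceeds $0.1$ whenever $a\ge2s$, and tends to $1/2$ as $s/a\to0$.
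\end{res}

Indeed, the upper tail of $Z$ contributes $\bar\Phi\big((a/s+1+3\sqrt2)^{1/2}-(a/s)^{1/2}\big)$, which increases from $0.1008$ at $a/s=2$ to $1/2$. The contribution of the lower tail vanishes in the limit.

\section{Optimal thresholds}\label{sec:main}

\subsection{Levels used in practice}

The tail probabilities of $\chi^2_1$ and $\chi_2^2/2$ cross exactly once, at $t_0=1.5364\ldots$, where both equal $\alpha_0=0.21515\ldots$. Theorem 1 of \citet{SB} gives
\begin{equation}\label{SB}
\Pr(\|\xi\|^2>t)\le\Pr(Z^2>t)\qquad\text{for }t\ge t_0,\ \ \xi\text{ centred Gaussian},\ \ \mathrm E\|\xi\|^2\le1.
\end{equation}
(\citet{Ullah} report an error in the second theorem of that paper, which concerns the opposite extremum. We do not use it.) Our main result is that the same range of levels works for every size of discrepancy.

\begin{theorem}\label{main}
Under (\ref{A}),
\[
\Pr(\|\eta+\xi\|^2>t)\le\Pr\big((\sqrt a+\sqrt s\,Z)^2>t\big)
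\]
whenever the right-hand side is at most $\alpha_0$. Hence, for $0<\alpha\le\alpha_0$,
\begin{equation}\label{opt}
T_\alpha(a,s)=s\,\chi^2_{1,1-\alpha}(a/s),
\end{equation}
where $\chi^2_{1,1-\alpha}(a/s)$ is the $1-\alpha$ quantile of $\chi^2_1$ with noncentrality $a/s$. For every $\alpha\in(\alpha_0,1)$, (\ref{opt}) fails at $a=0$.
\end{theorem}

The proof is in \ref{app:main}. At each wave, the inputs that are not ruled out should therefore be
\[
\big\{\x:\ \mathcal I_1(\x)\le s(\x)\,\chi^2_{1,1-\alpha}\big(a/s(\x)\big)\big\}.
\]
The threshold involves neither $q$ nor the dimension of the feature space. In \texttt{R} it is \texttt{s*qchisq(1-alpha,1,ncp=a/s)}.

\subsection{All levels}

Above $\alpha_0$ the worst case can have more than one dimension, but it keeps a simple form.

\begin{theorem}\label{all}
For every $\alpha\in(0,1)$, $T_\alpha(a,s)$ is the supremum of the upper $\alpha$ quantiles of
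\begin{equation}\label{fam}
(\sqrt a+\sqrt v\,Z)^2+\lambda\chi_1^2+L\chi^2_k
\end{equation}
over integers $k\ge0$ and $v,\lambda,L\ge0$ with $v+\lambda+kL=s$.
\end{theorem}

The proof is in \ref{app:all}. For $\alpha\ge1/2$ the supremum is $a+s$, because the median of a convex function of a Gaussian vector is at most its mean \citep{Kw}.

\subsection{Using the full emulator variance}

A user may prefer to use the whole variance matrix, at the cost of a numerical calculation at each input. The worst discrepancy can then be found by a one-dimensional search.

\begin{theorem}\label{known}
Let $\xi$ be finite-dimensional and centred Gaussian. Let its variance matrix have trace $s$ and distinct eigenvalues $\lambda_1>\lambda_2>\cdots$, with unit eigenvectors $e_1,e_2,\ldots$. For $t>a$, the maximum of $\Pr(\|\eta+\xi\|^2>t)$ over fixed $\eta$ with $\|\eta\|^2\le a$ is attained in the span of $e_j$ and $e_{j+1}$, for some $j$. If $t\ge a+s+2\lambda_1+2\lambda_2$, it is attained at $\eta=\sqrt a\,e_1$.
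\end{theorem}

The proof is in \ref{app:known}. When there is only one eigenvalue, all directions are equivalent.

\section{Comparison of thresholds}\label{sec:comp}

Table \ref{tab} compares (\ref{opt}) with the threshold of \citet{Xu}. The latter is almost twice as large as necessary when the discrepancy is negligible, and is too small when the discrepancy dominates. The table also shows $(\sqrt a+\sqrt s\,\bar\Phi^{-1}(\alpha/2))^2$, which follows from (\ref{SB}) and the triangle inequality. That threshold does not require independence. Under (\ref{A}) it is strictly larger than necessary for every $a>0$.

\begin{table}[h]
\centering
\begin{tabular}{lrrrrr}
\toprule
$a$ & 0 & 1 & 4 & 25 & 100\\
\midrule
Optimal threshold (\ref{opt}) & 2.71 & 5.22 & 10.77 & 39.46 & 127.27\\
Triangle inequality with (\ref{SB}) & 2.71 & 7.00 & 13.28 & 44.15 & 135.60\\
Threshold of \citet{Xu} & 5.24 & 6.24 & 9.24 & 30.24 & 105.24\\
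\quad its exceedance probability in Result \ref{res} & 0.022 & 0.067 & 0.149 & 0.309 & 0.398\\
\bottomrule
\end{tabular}
\caption{Thresholds for $\alpha=0.1$ and $s=1$.}\label{tab}
\end{table}

\section{Discussion}\label{sec:disc}

We have found the smallest valid KHM threshold that depends only on the discrepancy bound and the total emulator variance. It has a closed form at all conventional levels. The guarantee applies to one wave, so the levels should be added when several waves are performed. It also assumes that the Gaussian emulator is adequate, which must be checked by validation.

One question remains for $\alpha_0<\alpha<1/2$. When $a=0$, \citet{SB} show that the worst case has equal nonzero variances. By analogy we expect that the term $\lambda\chi^2_1$ in (\ref{fam}) can always be dropped, but we have not proved this. Theorem \ref{all} is exact with that term included.

\appendix
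\section{Appendix: Proofs}

\subsection{Preliminaries}

By conditioning on $\eta$ and projecting onto increasing subspaces, we may take $\eta$ fixed and the dimension $n$ finite. Diagonalising the variance matrix, $\|\eta+\xi\|^2$ has the law of
\[
Q=\sum_{i=1}^n(\sqrt{\beta_i}+\sqrt{\lambda_i}Z_i)^2,\qquad \sum\beta_i\le a,\quad\sum\lambda_i\le s .
\]
Call coordinate $i$ \emph{noncentral} if $\beta_i>0$ and \emph{central} if $\beta_i=0<\lambda_i$. By rotating within eigenspaces, we arrange that noncentral coordinates have distinct variances. The largest of these variances is denoted by $v$.

Put $r_\lambda=(1+2\lambda u)^{-1}$, so that $M(u)=\E{e^{-uQ}}=\prod_i r_{\lambda_i}^{1/2}\exp(-\beta_iur_{\lambda_i})$. For $t>\sum\beta_i$ and rational $R$ with poles in $(-\infty,0]$, define
\[
\br R=\frac1{2\pi i}\int_{\mathcal C}R(u)M(u)e^{ut}\,du,
\]
where $\mathcal C$ is the boundary of $\{|u|>1,\ |\arg u|<3\pi/4\}$, oriented upwards. When $|\mathrm{Im}\,u|\ge-\mathrm{Re}\,u\ge0$ we have $|r_\lambda|\le\sqrt2$ and $\mathrm{Re}(ur_\lambda)\ge\mathrm{Re}\,u$. Thus the Laplace inversion contour can be moved to $\mathcal C$, along which the integrand decays exponentially. In particular, $P=\Pr(Q>t)=1-\br{1/u}$ is smooth in all its arguments, including where some $\beta_i$ or $\lambda_i$ vanish. Moreover, $\br{r_\kappa r_{\kappa'}\cdots}$ is the density of $Q+\kappa\chi^2_2+\kappa'\chi_2^2+\cdots$ at $t$, and a factor $u$ differentiates in $t$.

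Suppose $\sum\lambda_i>0$, and let $h(\lambda)=\br{r_\lambda}>0$. Its divided differences are $h[\kappa,\lambda]=-2\br{ur_\kappa r_\lambda}$ and $h[\kappa,\lambda,\lambda']=4\br{u^2r_\kappa r_\lambda r_{\lambda'}}$. Differentiating $M$, and writing subscripts for partial derivatives,
\begin{equation}\label{d1}
P_t=-h(0),\qquad P_{\beta_i}=h(\lambda_i),\qquad P_{\lambda_i}=h(\lambda_i)+\beta_ih'(\lambda_i).
\end{equation}
For $\lambda_i>0$ and distinct central coordinates $j,k$,
\begin{equation}\label{d2}
\begin{gathered}
P_{\beta_i\beta_i}=\tfrac12h'(\lambda_i),\qquad P_{\beta_it}=\frac{h(0)-h(\lambda_i)}{2\lambda_i},\qquad P_{\lambda_jt}=P_{\beta_jt},\\
P_{\lambda_j\lambda_j}=\tfrac32h'(\lambda_j),\qquad P_{\lambda_j\lambda_k}=\tfrac12h[\lambda_j,\lambda_k].
\end{gathered}
\end{equation}
Integration by parts along $\mathcal C$ gives
\begin{equation}\label{ibp}
t\br R+\br{dR/du}=\sum_i\br{R\,(\lambda_ir_{\lambda_i}+\beta_ir_{\lambda_i}^2)}.
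\end{equation}

We use three published facts. The measure of $rB$ is log-concave in $r>0$ for any log-concave measure and convex set $B$ \citep{Pre}. Self-decomposable laws, which include sums of independent gamma variables, are unimodal \citep{Yam}. The convolution of a log-concave density with a unimodal law is unimodal \citep{Ibr}.

\begin{lemma}\label{shape}
Let $F$ be the density of $Q+\kappa_1\chi_2^2+\dots+\kappa_m\chi_2^2$, where $\kappa_1>0$ and $\kappa_1\ge v$.
\begin{enumerate}
\item[(i)] If $F'(t)\ge0$, then $F$ is nondecreasing on $(-\infty,t]$, and $F'^2\ge FF''$ at $t$.
\item[(ii)] If $\kappa_1$ is at least as large as every $\lambda_i$ and $\kappa_j$, then, at $t$,
\[
4(F'^2-FF'')\ge F\,(F+2\kappa_1F')/(\kappa_1t)>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a Gaussian vector, with any mean, whose variance matrix is at most $\kappa_1I$. The density of $\|V\|^2+\kappa_1\chi^2_2$ at $t$ is
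\[
(2\kappa_1)^{-1}e^{-t/2\kappa_1}\psi(t),\qquad \psi(t)=\E{e^{\|V\|^2/2\kappa_1}\mathbb I(\|V\|\le\sqrt t)} .
\]
The law of $V$ weighted by $e^{\|V\|^2/2\kappa_1}$ is a log-concave measure. So $\log\psi$ is increasing and concave as a function of $\sqrt t$, that is, $(\log\psi)''\le-(\log\psi)'/2t\le0$. This is (ii), since $F+2\kappa_1F'$ is the positive density obtained by omitting $\kappa_1\chi^2_2$.

In case (i), the same argument shows that the noncentral part of $Q$ plus $\kappa_1\chi^2_2$ has a log-concave density. The remaining terms are gamma variables, so $F$ is unimodal. For $\theta$ in a neighbourhood of $[0,\infty)$, the function $e^{-\theta\,\cdot}F$ is proportional to a density of the same form, with each scale $\kappa$ replaced by $\kappa/(1+2\theta\kappa)$. The order of the scales and the set of noncentral coordinates are unchanged, so this function is also unimodal. For small $\theta<0$ it has positive derivative at $t$, and so is nondecreasing up to $t$. Letting $\theta\uparrow0$ proves the first claim. For $\theta=F'(t)/F(t)$ it is stationary at $t$. It cannot have a strict local minimum there, which proves the second claim.
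\end{proof}

Lemma \ref{shape} has two consequences for $h$. First, suppose $\kappa\ge v$, $\kappa>\lambda$ and $h(\lambda)=h(\kappa)$. Then $G=\br{r_\kappa r_\lambda}$ has $G'(t)=0$ and is nondecreasing up to $t$. Hence $h[\lambda,\kappa,0]=4G''(t)\le0$, and for $\lambda'>0$,
\[
h[\lambda,\kappa,\lambda']=\big(\br{r_\kappa r_\lambda r_{\lambda'}}-G(t)\big)/\lambda'^2<0 .
\]
Since $h(\lambda')-h(\kappa)=(\lambda'-\lambda)(\lambda'-\kappa)h[\lambda,\kappa,\lambda']$, it follows that
\begin{equation}\label{cross}
\begin{gathered}
h>h(\kappa)\text{ on }(\lambda,\kappa),\qquad h<h(\kappa)\text{ on }(0,\lambda)\cup(\kappa,\infty),\\
h'(\kappa)<0\le h'(\lambda),\qquad h'(\lambda)>0\text{ if }\lambda>0 .
\end{gathered}
\end{equation}
Second, expressing each term through $F=\br{r_\kappa r_\lambda r_{\lambda'}}$ and its derivatives gives
\begin{equation}\label{lag}
h(\kappa)h(\lambda)h(\lambda')\,(1/h)[\kappa,\lambda,\lambda']=h[\kappa,\lambda]h[\kappa,\lambda']-h(\kappa)h[\kappa,\lambda,\lambda']=4(F'^2-FF'').
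\end{equation}
By Lemma \ref{shape}(ii), this is positive when $\kappa=\max_i\lambda_i$ and $\lambda,\lambda'\le\kappa$.

\subsection{Proof of Theorem \ref{all}}\label{app:all}

Fix $n$ and $t>a>0$. The maximum of $P$ over $\sum\beta_i\le a$ and $\sum\lambda_i\le s$ is attained. Both constraints are active, because $P_{\beta_i}>0$ and because dilating $\xi$ increases $P$ when $\eta$ lies inside the ball. So there are multipliers $\mu$ and $\nu$ with
\begin{equation}\label{kkt}
h(\lambda_i)\le\mu\ \text{ (equality if }\beta_i>0),\qquad h(\lambda_i)+\beta_ih'(\lambda_i)\le\nu\ \text{ (equality if }\lambda_i>0).
\end{equation}
In particular, $h=\nu\le\mu$ at every central variance.

\begin{lemma}\label{struct}
A maximiser has exactly one noncentral coordinate. If all central variances are smaller than $v$, there is at most one central coordinate. Otherwise the central variances take either one value $L$, or two values $\lambda<L$ with $\lambda$ occurring once. In the last case, $\lambda<v<L$ if $\mu>\nu$.
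\end{lemma}

\begin{proof}
Suppose that coordinate $i$ is noncentral with $\lambda_i<v$. Then $h(\lambda_i)=h(v)=\mu$, so (\ref{cross}) gives $h'(v)<0\le h'(\lambda_i)$. By (\ref{kkt}), the first inequality gives $\nu<\mu$ and the second gives $\nu\ge\mu$, a contradiction.

If two central coordinates share the variance $\lambda$, transferring variance between them has second derivative $2h'(\lambda)$ by (\ref{d2}), so $h'(\lambda)\le0$. Let $L$ be the largest central variance. If $L\ge v$, the claims now follow from (\ref{cross}) with $\kappa=L$. If $L<v$ and a second central coordinate has variance $\lambda\le L$, then $(1/h)[\lambda,L]\ge0\ge(1/h)[L,v]$. This contradicts the positivity of (\ref{lag}).
\end{proof}

Every maximiser therefore has the form (\ref{fam}). The same argument applies when $a=0$, with no noncentral coordinate and $v=0$. Taking $v=\lambda=0$ and $k\to\infty$ shows that the supremum $t$ in Theorem \ref{all} is at least $a+s$. So Lemma \ref{struct} applies at this $t$ and gives $P\le\alpha$ in every dimension. Since each law (\ref{fam}) arises under (\ref{A}), no smaller threshold is valid. \qed

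\subsection{Proof of Theorem \ref{known}}\label{app:known}

We maximise over the $\beta_i$ alone, so the first condition in (\ref{kkt}) holds. If the smallest noncentral variance $\lambda$ is below $v$, then $h>\mu$ on $(\lambda,v)$ by (\ref{cross}). Hence no eigenvalue lies in $(\lambda,v)$, which proves the first claim.

If $\lambda<\lambda_1$, then $h(\lambda)\ge h(\lambda_1)$, so $G=\br{r_{\lambda_1}r_\lambda}$ has $G'(t)\ge0$ and is nondecreasing up to $t$. Take $R=r_{\lambda_1}r_\lambda$ in (\ref{ibp}). This writes $tG(t)$ as a sum of averages of $G$ over $(-\infty,t]$, with total weight $a+s+2\lambda_1+2\lambda$. Therefore $t<a+s+2\lambda_1+2\lambda_2$. \qed

\subsection{Proof of Theorem \ref{main}}\label{app:main}

The last assertion holds because $\chi^2_2/2$ has a larger tail than $\chi^2_1$ on $(0,t_0)$. For the inequality, take $s=1$ by scaling. We assume that it fails, show that the largest violation occurs at level exactly $\alpha_0$, and then exclude each configuration allowed by Lemma \ref{struct}.

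\subsubsection*{Step 1: identities at a maximiser}

Consider a maximiser with $v>0$ and with $N$ coordinates of positive variance. Divide $h$, $\mu$, $\nu$ and the derivatives of $P$ by $h(0)$, and put $d=\mu-\nu$ and $\zeta=\nu-1$. By (\ref{kkt}), $h(v)=\mu$ and $h'(v)=-d/a$. We apply (\ref{ibp}), using
\[
\br{r_\lambda r_\kappa}=\frac{\lambda h(\lambda)-\kappa h(\kappa)}{\lambda-\kappa},\qquad r_\kappa^2=\partial_\kappa(\kappa r_\kappa),\qquad r^3_\kappa=\tfrac12\partial^2_\kappa(\kappa^2r_\kappa).
\]
The choices $R=1$ and $R=u$ give
\begin{equation}\label{euler}
t=\nu+a\mu,\qquad P_{tt}=(2+N\zeta)/2t,
\end{equation}
and the first of these also holds when $v=0$. If $\lambda\ne v$ is a central variance of multiplicity $m$, then
\[
\br{r_\lambda(vr_v+ar_v^2)}=(v+a)\nu+ad-ad\lambda^2/(v-\lambda)^2,
\]
so $R=r_\lambda$ gives
\begin{equation}\label{idc}
(m+2)\lambda^2h'(\lambda)=t\zeta-2\nu\lambda+ad\lambda^2/(v-\lambda)^2 .
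\end{equation}
If all central variances equal $v+\ell$ with $\ell>0$, then $R=r_v$ gives, with $\Delta=t-1-a$,
\begin{equation}\label{idv}
\tfrac12av^2h''(v)=\nu(\Delta-2v)+d\big(1+\Delta-v+3v^2/a+v(1-v)/\ell\big).
\end{equation}

\subsubsection*{Step 2: the one-dimensional law}

Let $P^*(a,t)=\bar\Phi(\sqrt t-\sqrt a)+\bar\Phi(\sqrt t+\sqrt a)$, and put
\[
y=\sqrt{at},\quad Y=y\tanh y,\quad \tau=\frac{\tanh y}y,\quad \omega(y)=\frac{\sinh2y}{2y},\quad\gamma(y)=\frac{2Y}{\omega(y)-1}.
\]
For this law the normalised multipliers are $\mu^*=t\tau$ and $\nu^*=t-Y$, and (\ref{euler}) holds with $N=1$. Define $t_*(a)$ by $P^*(a,t_*(a))=\alpha_0$, so that $t_*'=\mu^*$. On this curve we write $\mu,\nu,d$ for $\mu^*,\nu^*,\mu^*-\nu^*$, and set $b=Y/\nu$ and $\rho=d/\nu$. Then
\[
t=\nu(1+b),\qquad \mu=\nu(1+\rho),\qquad a=b/(1+\rho).
\]

\begin{lemma}\label{curve}
On the curve $t=t_*(a)$ we have $\nu>1.49$. Wherever $a>0$ and $\nu<\gamma(y)$,
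\begin{gather}
\nu<1.537,\qquad b<0.712,\qquad \nu>1.52\ \text{ if }b\le1/4,\label{c1}\\
\rho\ge b(1-t/3)\ge b\,(0.4876-0.5124\,b)>0,\qquad \frac\rho{1+\rho}\le\frac{b(1-\nu/3)}{1+b},\label{c2}\\
a\,t_*''\le d.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nu=t_*-at_*'$ and $2y\,dy/da=\nu+2Y$, differentiation gives
\begin{equation}\label{nud}
2\frac{d\nu}{da}=-2at_*''=\tau\nu-(\nu+2Y)\,\mathrm{sech}^2y=(\omega(y)-1)(\nu-\gamma(y))\,\mathrm{sech}^2y .
\end{equation}
The function $\gamma=2\tau y^2/(\omega-1)$ decreases from $3$ to $0$. Regarded as a function of $y$, $\nu$ therefore decreases from $t_0$ until it meets $\gamma$ at some $y^*$, and afterwards increases and stays above $\gamma$.

For fixed $y$, $P^*$ decreases in $t$. At $(y,t-Y)=(0.66,1.52)$ and $(1.25,1.494)$ it equals $0.2155\ldots$ and $0.2158\ldots$, both above $\alpha_0$. Hence, on the curve, $\nu>1.52$ at $y=0.66$ and $\nu>1.494$ at $y=1.25$. As $\gamma(0.66)>2$ and $\gamma(1.25)=1.4933\ldots$, we get $0.66<y^*<1.25$ and $\nu\ge\gamma(y^*)>1.49$. For $y<y^*$ we have $\nu<t_0$ and $b<1.0604/1.49$. If also $\nu\le1.52$, then $y>0.66$ and $b>0.3817/1.52>1/4$. This proves (\ref{c1}).

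The bounds (\ref{c2}) follow from $1+\rho=(1+b)\tau$ and the elementary inequalities $1-Y/3\le\tau\le(1+Y/3)^{-1}$. Finally, using (\ref{nud}), $\tanh^2y=Y\tau$ and $3(1-\tau)\le Y$,
\[
2(d-at_*'')=2Y(Y\tau-1+\tau)-\nu(3-3\tau-Y\tau)\ge Y^2\big(2\tau-(\nu+2)/3\big).
\]
This is positive, because $\tau>0.67$ for $y<1.25$.
\end{proof}

\subsubsection*{Step 3: a maximum principle}

Fix $n$, and consider $W=P-P^*(a,t)$ on the set where $\sum\lambda_i=1$, $a=\sum\beta_i$ and $t\ge t_*(a)$. Suppose that $W$ is positive somewhere.

On this set $t-a>1.5\sqrt a$. Since $Q\le a+2\eta^T\xi+\|\xi\|^2$, for $a\ge1$ we have
\[
P\le\bar\Phi\Big(\frac{t-a-a^{1/4}}{2\sqrt a}\Big)+a^{-1/4},\qquad P^*\ge\bar\Phi\Big(\frac{t-a}{2\sqrt a}\Big).
\]
So $W\le O(a^{-1/4})$ uniformly in $t$. For bounded $a$, $W\to0$ as $t\to\infty$. Hence $W$ attains a positive maximum, and there $a>0$ by (\ref{SB}). Lemma \ref{struct} applies at this point. There is a central coordinate, since otherwise $W=0$.

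If $t>t_*(a)$, stationarity in $a$ and $t$ gives $P_t=P_t^*$ and $\mu=\mu^*$. If $t=t_*(a)$, stationarity along the curve again gives $\mu=\mu^*$. In both cases $\nu=\nu^*$ by (\ref{euler}). For $t>a$, $\nu^*$ increases with $t$, so $\nu>1.49$. Thus $h(v)=\mu\ge\nu>1=h(0)$, which gives $0<v<1$ and $N\ge2$.

If $t>t_*(a)$, then (\ref{euler}) shows that $W_{tt}$ is a positive multiple of $(N-1)\zeta>0$. This is impossible at a maximum. Therefore $t=t_*(a)$, and $\mu$ and $\nu$ take their values from Step 2.

\subsubsection*{Step 4: the maximum has $\nu<\gamma(y)$}

Let $V=\sqrt a+\sqrt vZ$ be the noncentral coordinate. Inverting $\E{Ve^{-uQ}}=\sqrt a\,r_vM$ and $\E{V^2e^{-uQ}}=(vr_v+ar_v^2)M$ shows that, given $Q=t$, the variable $c=V/\sqrt t$ satisfies
\[
\E c=\tanh y,\qquad \E{c^2}=\frac{v\nu+a\mu}t=\frac{v+b}{1+b}=:\bar c^{\,2}\ge v .
\]
Its conditional density is $e^{yc/v}$ times an even function, so $\E c=\E{c\tanh(yc/v)}$. The partial fraction expansion of $\tanh$ shows that $c\tanh(yc/v)$ is concave in $c^2$. By Jensen's inequality,
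\[
\tanh y\le H(v):=\bar c\,\tanh(y\bar c/v).
\]
With $y$ and $b$ fixed, $H(1)=\tanh y$, and $H'(v)>0$ exactly when $\omega(y\bar c/v)>1+2b/v$. If $\nu\ge\gamma(y)$, then $\omega(y)-1\ge2b$, and for all $v<1$ the power series of $\omega$ gives
\[
\omega(y\bar c/v)-1>(\omega(y)-1)/v\ge2b/v .
\]
Then $H(v)<\tanh y$, a contradiction. So (\ref{c1})--(\ref{c3}) hold at the maximum.

In particular $d>0$, so no central variance equals $v$. Lemma \ref{struct} leaves three cases.
\begin{enumerate}
\item[(I)] All central variances equal $L>v$.
\item[(II)] The central variances are $\lambda<v$, occurring once, and $L>v$.
\item[(III)] There is one central coordinate, with variance $\lambda=1-v<v$.
\end{enumerate}

\subsubsection*{Step 5: inequalities at the maximum}

In cases (I) and (II) put $\ell=L-v$. The positivity of (\ref{lag}) at $(v,v,L)$ and at $(v,L,L)$ gives
\begin{equation}\label{top}
\ell\le a\mu/\nu=b,\qquad -h'(L)\ge\nu d/(\mu\ell).
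\end{equation}

Now allow $s=\sum\lambda_i$ to vary, and evaluate $P$ at $t=s\,t_*(a/s)$. The resulting function of the $\beta_i$ and $\lambda_i$ is homogeneous of degree zero, so it too is maximised at our point. At $s=1$, the first two derivatives of $s\,t_*(a/s)$ in $s$ are $\nu$ and $a^2t_*''$. In cases (II) and (III), we differentiate twice in $\lambda$ and use (\ref{d2}), (\ref{euler}) and (\ref{c3}) to obtain
\[
\tfrac32h'(\lambda)-\nu\zeta/\lambda+\nu^2(2+N\zeta)/2t\le a^2t_*''\le ad .
\]
Put
\[
\delta=v-\lambda,\qquad w=\frac{1+b}\lambda,\qquad \Pi=\frac{t\,h'(\lambda)}\nu,\qquad J=\frac{b(1+b)\rho}{1+\rho}.
\]
By (\ref{c2}), $b\rho\le J\le0.51b^2$. The last inequality for $h'(\lambda)$ becomes
\begin{equation}\label{up}
3\Pi/2\nu\le\zeta w-1-N\zeta/2+J ,
\end{equation}
while (\ref{idc}) reads $3\Pi/\nu=\zeta w^2-2w+J/\delta^2$. Eliminating $\Pi$ gives
\begin{equation}\label{quad}
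(\zeta w-\nu)^2+\zeta J(\delta^{-2}-2)\le1-(N-1)\zeta^2 .
\end{equation}

\subsubsection*{Step 6: case (I)}

The density $\br{r_v^2}$ has derivative $d/2a>0$ at $t$, so it is nondecreasing up to $t$ by Lemma \ref{shape}(i). The same is then true of $\br{r_v^3}$. Lemma \ref{shape}(i) and (\ref{lag}) give $h''(v)\le2d^2/(a^2\mu)$. Also $v(1-v)/\ell\ge v+v^2/b$, by $1-v\ge L$ and (\ref{top}). Substituting in (\ref{idv}), dividing by $\nu$ and using $\Delta\ge t-1-b>0$,
\[
2v-\Delta\ge\rho(1+\Delta)+v^2(4+2\rho)\rho/b\ge\rho+4v^2(1-t/3).
\]
Since $v<1/2$ and $t>3/2$, we have $2v-4v^2(1-t/3)\le t/3$. Therefore
\[
\rho\le t/3-\Delta\le(1+b)(1-2\nu/3).
\]
For $b\le1/4$ the right-hand side is negative. For $b\ge1/4$ it is below $0.012$, whereas $\rho>0.08$ by (\ref{c2}). This excludes case (I).

\subsubsection*{Step 7: case (II)}

Here $N\ge3$ and $\delta<(1-3\lambda)/2$. So (\ref{quad}) gives $w\le(\nu+\sqrt{1-2\zeta^2})/\zeta$, a bound that decreases in $\zeta$.

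If $b\ge1/5$, then $w<4.52$, so $\lambda>0.265$ and $\delta<0.103$. Also $\rho>0.077$. Thus $\zeta J(\delta^{-2}-2)>0.49\times0.0154\times92>0.69$, while the right-hand side of (\ref{quad}) is below $0.52$.

If $b\le1/5$, then $\zeta>0.52$ and $w<4.23$. By (\ref{top}), $2L\le1-\lambda+b$, so $L':=L/(1+b)<0.382$. Inserting (\ref{top}) into (\ref{idc}) at $L$ gives
\[
\zeta\le2L'-4KL'^2,\qquad K=\frac{(1+b)\rho}{b(1+\rho)}.
\]
We have $K\ge0.425$ by (\ref{c2}), because $(0.4876-0.5124b)(1+0.575b)\ge0.425$ on $[0,1/5]$. Hence $\zeta\le0.764-1.7\times0.382^2<0.52$. This excludes case (II).

\subsubsection*{Step 8: case (III)}

Now $N=2$, $v=(1+\delta)/2$ and $\lambda=(1-\delta)/2$. We need two further inequalities.

First, the second derivative of $P$ along the curve $t=t_*(a)$ is not positive:
\[
-\frac d{2a}-\frac{\mu(\mu-1)}v+\frac{\mu^2(2+N\zeta)}{2t}\le t_*''.
\]
For the one-dimensional law, with $v=N=1$, this is an equality. Subtracting gives $v/\lambda\le2t(\mu-1)/(\mu\zeta)$. By (\ref{c2}),
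\begin{equation}\label{lam}
1/\lambda\le3+2b+2b(1-\nu/3)/\zeta .
\end{equation}

Second, apply (\ref{lag}) and Lemma \ref{shape}(ii) to $F=\br{r_vr_\lambda^2}$, writing $p=h'(\lambda)$. We have $F+2vF'=\nu+\lambda p$ and $\delta F=\delta\nu+v^2d/\delta-\lambda^2p$, and the lemma gives
\[
\mu p-\nu d/\delta\ge\delta F\,(\nu+\lambda p)/(vt)>0 .
\]
So $p>0$. Replacing $\nu+\lambda p$ by $\nu$ and rearranging,
\begin{equation}\label{low}
\Pi\ge\frac{\delta+\rho v(t+v)/\delta}{(1+\rho)v+\lambda^2/t}.
\end{equation}
The right-hand side increases in both $\rho$ and $t$. We show that it contradicts (\ref{up}).

\emph{Suppose $b\le0.19$.} Then $\nu>1.52$, so (\ref{lam}) gives $1/\lambda\le3+3.9b$ and $\delta<0.4654$. In (\ref{low}), replace $\rho$ by $b(0.4876-0.5124b)$ and $t$ by $1.52(1+b)$. The denominator is then at most $1.0742v+\lambda^2/1.52<0.835$. Since $v(t+v)/\delta$ decreases in $\delta$, the second term of the numerator is at least
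\[
1.574\,b\,(2.2527+1.52b)(0.4876-0.5124b)\ge1.56\,b .
\]
Combining this with (\ref{up}), where $\nu<1.537$ and $J\le0.097b$,
\[
\frac{\delta+1.56b}{0.835}\le\Pi\le\frac{1.101(1+b)}{1-\delta}-1.575+0.1b .
\]
The upper bound minus the lower bound is affine in $b$ and convex in $\delta$. It is negative at all four corners of $[0,0.19]\times[0,0.4654]$, the closest being $0.895-0.912$. So it is negative throughout, a contradiction.

\emph{Suppose $b\ge0.19$.} By (\ref{lam}), $\lambda>0.169$, so $\delta^{-2}>2$. Then (\ref{quad}) gives $w<4.82$, so $b<1.41-2.41\delta$ and $\delta<0.51$. Since $\zeta/(2\sqrt{1-\zeta^2})>0.281$, it also gives
\[
\zeta w-\nu\le\sqrt{1-\zeta^2}-0.281J(\delta^{-2}-2).
\]
Now $\nu\sqrt{1-\zeta^2}=\sqrt{\nu^3(2-\nu)}\le3\sqrt3/4$, so (\ref{up}) yields
\[
\Pi\le\sqrt3/2+1.025\,J\max\{0,\ 1.562-0.281\delta^{-2}\}.
\]
Write $\delta=0.424+\epsilon$. By concavity, the maximum is at most $7.4\max\{0,\epsilon\}$. For $\epsilon>0$ we have $b^2\epsilon\le(0.389-2.41\epsilon)^2\epsilon<0.0037$. As $J\le0.51b^2$, we conclude that $\Pi<0.881$.

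On the other hand, (\ref{c1}) and (\ref{c2}) give $t>1.8$ and $\rho>0.074$. Substitute these values in (\ref{low}). For $0<\delta<0.51$,
\[
\delta^2+0.074\,v(1.8+v)-0.881\,\delta\,(1.074v+\lambda^2/1.8)\ge0.0851-0.492\delta+0.727\delta^2>0,
\]
since the last quadratic has negative discriminant. Hence $\Pi>0.881$, which excludes case (III).

Thus $W\le0$ for every $n$. This proves the inequality in Theorem \ref{main}, because $P$ is maximised with both constraints active. Equality holds for $\eta=\sqrt a$ and $\xi=\sqrt sZ$, and (\ref{opt}) follows. \qed

\begin{thebibliography}{99}
\bibitem[Bakirov(1989)]{Bak} N. K. Bakirov. Extrema of distributions of quadratic forms in Gaussian variables. \emph{Theory Probab. Appl.}, 34:207--215, 1989.
\bibitem[Craig et al.(1997)]{Craig} P. S. Craig, M. Goldstein, A. H. Seheult and J. A. Smith. Pressure matching for hydrocarbon reservoirs. In \emph{Case Studies in Bayesian Statistics III}. Springer, 1997.
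\bibitem[Donoho(1994)]{Don} D. L. Donoho. Statistical estimation and optimal recovery. \emph{Ann. Statist.}, 22:238--270, 1994.
\bibitem[Hallman(2024)]{Hall} E. Hallman. Extremal bounds for Gaussian trace estimation. arXiv:2411.15454, 2024.
\bibitem[Hsu et al.(2012)]{HKZ} D. Hsu, S. M. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.}, 17(52):1--6, 2012.
\bibitem[Ibragimov(1956)]{Ibr} I. A. Ibragimov. On the composition of unimodal distributions. \emph{Theory Probab. Appl.}, 1:255--260, 1956.
\bibitem[Kennedy and O'Hagan(2001)]{KO} M. C. Kennedy and A. O'Hagan. Bayesian calibration of computer models. \emph{J. R. Stat. Soc. B}, 63:425--464, 2001.
\bibitem[Kwapie\'n(1994)]{Kw} S. Kwapie\'n. A remark on the median and the expectation of convex functions of Gaussian vectors. In \emph{Probability in Banach Spaces 9}. Birkh\"auser, 1994.
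\bibitem[Laurent and Massart(2000)]{LM} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28:1302--1338, 2000.
\bibitem[Pr\'ekopa(1973)]{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
\bibitem[Pukelsheim(1994)]{Puk} F. Pukelsheim. The three sigma rule. \emph{Amer. Statist.}, 48:88--91, 1994.
\bibitem[Roosta-Khorasani and Sz\'ekely(2015)]{RS} F. Roosta-Khorasani and G. J. Sz\'ekely. Schur properties of convolutions of gamma random variables. \emph{Metrika}, 78:997--1014, 2015.
\bibitem[Sz\'ekely and Bakirov(2003)]{SB} G. J. Sz\'ekely and N. K. Bakirov. Extremal probabilities for Gaussian quadratic forms. \emph{Probab. Theory Related Fields}, 126:184--202, 2003.
\bibitem[Ullah et al.(2026)]{Ullah} E. Ullah, S. A. Aketi, D. Gupta, H. Zhang and M. Razaviyayn. Efficient DP-SGD for LLMs with randomized clipping. arXiv:2605.24879, 2026.
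\bibitem[Vernon et al.(2010)]{Vernon} I. Vernon, M. Goldstein and R. G. Bower. Galaxy formation: a Bayesian uncertainty analysis. \emph{Bayesian Anal.}, 5:619--669, 2010.
\bibitem[Xu et al.(2023)]{Xu} W. Xu, D. B. Williamson, F. Hourdin and R. Roehrig. Feature calibration for computer models. arXiv:2310.18875, 2023.
\bibitem[Yamazato(1978)]{Yam} M. Yamazato. Unimodality of infinitely divisible distribution functions of class $L$. \emph{Ann. Probab.}, 6:523--531, 1978.
\bibitem[Yu(2011)]{Yu} Y. Yu. The shape of the noncentral chi-square density. arXiv:1106.5241, 2011.
\end{thebibliography}

\end{document}
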